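# Two-sided bounds on the magnitudes of $V_{cb}$ and $V_{ub}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the measured inclusive semileptonic spectrum and a few values of a Euclidean correlator confine $|V_{cb}|$, or $|V_{ub}|$, to an interval. No heavy quark expansion, form factor, smearing or kernel approximation is involved. We find the smallest interval these inputs allow and prove that its width falls exponentially with the number of Euclidean times. For noisy correlators the error is a power of the noise, and we determine the best exponent.

## 1. Introduction

The moduli of $V_{cb}$ and $V_{ub}$ are free parameters of the Standard Model, measured in exclusive and inclusive semileptonic $B$ decays. The two routes gave different values at the time of the review [1], and a tension persists [2, 3]. Both carry hadronic uncertainties that are estimated rather than bounded.

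We give a determination in which the relation between QCD and the measured rate is a pair of inequalities. We work in QCD with massless leptons and neglect long-distance QED effects. We extract no new numerical values because, to our knowledge, the required spectra and physical-mass correlators have not been published. The element $|V_{tb}|$ is not addressed.

## 2. The $|V_{cb}|$ determination

Exclusive determinations require isolating a single charmed meson in lattice correlators, although the $D^*$ is unstable. Inclusive ones rest on a truncated heavy quark expansion and on quark–hadron duality. The inclusive value $(41.88\pm0.73)\times10^{-3}$ quoted in [1] has since become $(41.97\pm0.48)\times10^{-3}$ [4].

The inclusive rate can also be computed on the lattice [5]. The obstacle is the step that ends the phase space. It must be smoothed and expanded in exponentials, and the smoothing must then be extrapolated away. The latest calculation, for the $B_s$, follows this route [6]. Jüttner has proposed smearing theory and experiment alike [7]. This avoids the extrapolation, but his kernel keeps the step, so a truncation error remains to be estimated.

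Positivity gives rigorous bounds on spectral integrals from lattice data alone [8]. For a sharp cut across a continuous spectrum, however, the gap left by $N$ moments falls only like $1/N$ [9].

Closest to our approach is Hashimoto's proposal to compare weighted integrals of the measured spectrum with Euclidean correlators [10], which has an analogue in $\tau$ decays [11]. There the region that cannot be measured is taken from perturbation theory. We use only its sign, as zero-recoil sum rules do for excited states [12], and we obtain bounds on both sides.

Take the $B$ meson at rest. Let the lepton pair have momentum $q$, with $\mathbf q$ along the third axis and $k=|\mathbf q|>0$. The hadronic energy is $E=M_B-q^0$. With $J^\mu=\bar c\gamma^\mu(1-\gamma_5)b$, define

$$W^{\mu\nu}=\frac1{2M_B}\sum_X(2\pi)^3\delta^4(p_B-q-p_X)\langle B|J^{\mu\dagger}|X\rangle\langle X|J^\nu|B\rangle ,\qquad W_T=W^{11}+W^{22}.$$

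The standard helicity decomposition of the rate is

$$\frac{d\Gamma}{dk^2\,dE\,dz}=\frac{G_F^2S\,v}{24\pi^3}\,k\,q^2\Big[\tfrac38(1+z^2)W_T+\tfrac34(1-z^2)W_L+\tfrac34zW_A\Big]. \tag{2.1}$$

Here $v=|V_{cb}|^2$, $S$ is the short-distance electroweak factor, and $z$ is the cosine of the lepton helicity angle. The functions $W_L$ and $W_A$ are the longitudinal and parity-odd parts.

The weight $5z^2-1$ integrates to $1,0,0$ against the three angular functions. Experiment therefore provides, at fixed $k$,

$$d\mu\equiv dE\,\frac{24\pi^3}{G_F^2S\,k\,q^2}\int_{-1}^1dz\,(5z^2-1)\frac{d\Gamma}{dk^2dE\,dz}=v\,W_T\,dE,\qquad E_0\le E\le E_* . \tag{2.2}$$

The threshold $E_0$ is that of $D\pi$, a few MeV below the $D^*$. The upper limit $E_*$ is any energy up to which the spectrum is measured, at most $M_B-k$.

Lattice QCD provides the same function without the factor $v$, integrated over all energies:

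$$C(t)=\frac{e^{-M_Bt}}{2M_B}\sum_{i=1,2}\int d^3y\,e^{i\mathbf q\cdot\mathbf y}\langle B|J^{i\dagger}(\mathbf y,t)J^i(0)|B\rangle=\int_{E_0}^\infty dE\,W_T\,e^{-Et}. \tag{2.3}$$

The function $W_T$ is a sum of squares. For the connected correlator this is exact below $M_B+M_{B_c}\simeq11.5$ GeV, where the subtracted vacuum term starts. We first take $W_T\ge0$ everywhere and include a possible negative part in Eq. (2.10).

Choose a first time $t_0>0$ and a step $\tau>0$, and set $x=e^{\tau(E_*-E)}$. The measured region is $x\ge1$ and the unmeasured one is $0<x<1$. Define the theoretical and experimental moments

$$c_j=e^{j\tau E_*}C(t_0+j\tau),\qquad m_j=\int_{E\le E_*}d\mu\;e^{-Et_0}x^j .$$

Three Euclidean times already give a two-sided bound. If $c_2>c_1$, then

$$\boxed{\ \frac{m_2-2m_1+m_0}{c_2-2c_1+c_0}\ \le\ |V_{cb}|^2\ \le\ \frac{m_2-m_1}{c_2-c_1}\ } \tag{2.4}$$

To prove this and its generalizations, write $C[P]=\sum a_jc_j$ and $M[P]=\sum a_jm_j$ for a polynomial $P=\sum a_jx^j$. Equations (2.2) and (2.3) give the identity

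$$v\,C[P]-M[P]=v\int_{E>E_*}dE\,W_T\,e^{-Et_0}P(x). \tag{2.5}$$

Hence $vC[P]\ge M[P]$ whenever $P\ge0$ on $[0,1]$. The choices $(x-1)^2$ and $x(1-x)$ give the two sides of (2.4).

No kernel has been approximated, because the events are weighted with exactly the function that the lattice computes. The inequalities are linear, so they can also be integrated over bins of $k$ with any non-negative weight.

With $2n+1$ times, the best possible result is the following. Put $s_j=vc_j-m_j$. A value $v>0$ is compatible with the inputs if and only if

$$\big(s_{i+j}\big)_{i,j=0}^{n}\succeq0,\qquad \big(s_{i+j+1}-s_{i+j+2}\big)_{i,j=0}^{n-1}\succeq0 . \tag{2.6}$$

Indeed, by (2.5) the $s_j$ must be moments of a positive measure on $[0,1]$. The classical solution of the truncated Hausdorff problem states that (2.6) is necessary and sufficient for this [9]. Conversely, take such a measure, with atoms at the end points understood as limits. Joining it to the measured one and dividing by $v$ gives a positive spectrum that reproduces all the inputs.

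Both matrices are linear in $v$. The allowed values therefore form an interval, whose ends are found from a generalized eigenvalue problem. No argument based on the same inputs can shorten it.

We now show that the interval shrinks exponentially. With $N+1\ge3$ times, take

$$P_\mp(x)=(x-1)\big[T_{N-1}(2x-1)\mp1\big], \tag{2.7}$$

where $T_n$ is the Chebyshev polynomial. On $[0,1]$ we have $0\le P_-\le2$ and $-2\le P_+\le0$. For $x>1$ both are positive and increasing. Equation (2.5) gives

$$v_-\le v\le v_+,\qquad v_\mp=M[P_\mp]/C[P_\mp],$$

the upper bound holding when $C[P_+]>0$.

Fix an energy $E_1<E_*$, corresponding to $x=x_1$. Let $w_1$ and $w_*$ be the contributions to $C(t_0)$ from $E\le E_1$ and from $E>E_*$, and put $r=w_*/w_1$. Then $M[P_\mp]\ge vw_1P_\mp(x_1)$, while the integral in (2.5) has modulus at most $2w_*$. Dividing (2.5) by $M[P_\mp]$ yields

$$0\le\frac v{v_-}-1\le\frac{2r}{P_-(x_1)},\qquad 0\le1-\frac v{v_+}\le\frac{2r}{P_+(x_1)} . \tag{2.8}$$

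In particular $C[P_+]>0$ as soon as $2r<P_+(x_1)$. Adding the two inequalities, the relative width of the interval obeys

$$\frac v{v_-}-\frac v{v_+}\le r\,g_N,\qquad g_N=\frac{4T}{(x_1-1)(T^2-1)},\qquad T=T_{N-1}(2x_1-1). \tag{2.9}$$

Since $T\ge\frac12(\sqrt{x_1}+\sqrt{x_1-1})^{2N-2}$, each further time reduces $g_N$ by a factor approaching $4x_1$ when $x_1$ is large. Here $x_1=e^{\tau(E_*-E_1)}$. The energy gap that controls convergence is thus the size of the measured region, which is several GeV, rather than the spacing between hadronic levels.

| Transition | $k$ [GeV] | $E_*-E_1$ [GeV] | $g_2$ | $g_3$ | $g_4$ | $g_5$ |
|---|---|---|---|---|---|---|
| $b\to c$ | 0.5 | 2.67 | $1.1\times10^{-2}$ | $1.9\times10^{-4}$ | $3.4\times10^{-6}$ | $6.2\times10^{-8}$ |
| $b\to c$ | 1.0 | 2.00 | $4.6\times10^{-2}$ | $1.7\times10^{-3}$ | $6.0\times10^{-5}$ | $2.2\times10^{-6}$ |
| $b\to c$ | 1.5 | 1.24 | $0.28$ | $2.4\times10^{-2}$ | $2.0\times10^{-3}$ | $1.7\times10^{-4}$ |
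| $b\to u$ | 0.5 | 0.90 | $0.74$ | $9.2\times10^{-2}$ | $1.2\times10^{-2}$ | $1.5\times10^{-3}$ |
| $b\to u$ | 1.0 | 0.77 | $1.1$ | $0.16$ | $2.5\times10^{-2}$ | $3.9\times10^{-3}$ |

*Table 1. The factor $g_N$ of Eq. (2.9) for $\tau=1\ \mathrm{GeV}^{-1}$, with $E_1=(M_1^2+k^2)^{1/2}$. For $b\to c$, $M_1=2.05$ GeV and $E_*=M_B-k$. For $b\to u$, $M_1=0.9$ GeV and $E_*$ is given by Eq. (3.1).*

Take $t_0=\tau=1\ \mathrm{GeV}^{-1}\simeq0.2$ fm and $k\le1$ GeV. By Table 1, four times between 0.2 and 0.8 fm give an interval for $|V_{cb}|$ narrower than $0.1\%$, provided $r\le1$. This condition says that the states too heavy to be produced contribute no more to $C(t_0)$ than the $D^*$ region does. It serves only to forecast the width. The bounds themselves do not assume it.

Errors on the correlator are not greatly magnified. All zeros of $P_\mp$ lie in $[0,1]$, so their coefficients alternate in sign. If every $c_j$ has relative error at most $\epsilon$, then

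$$|\delta C[P]|\le\epsilon\int dE\,W_T\,e^{-Et_0}|P(-x)| .$$

For a state at $x_1$ the magnification is $|P(-x_1)/P(x_1)|$. At $N=3$ this is at most $[(x_1+1)/(x_1-1)]^2$, which equals 1.3, 1.7 and 3.3 in the first three rows of Table 1.

On the experimental side, the zero of $P_\mp$ at $x=1$ cancels the factor $1/q^2$ in (2.2), so the event weights are bounded. A lepton energy cut is accommodated by taking $E_*\le M_B-k-2E_{\rm cut}$.

The polynomials may also be multiplied by $b-x$, with $b>x_0=e^{\tau(E_*-E_0)}$. This preserves all signs, costs one more time, and multiplies the bound (2.9) by at most $b/(b-x_0)$. The constant $b$ can then be used to make the event weight stationary at the $D^*$ peak, reducing the sensitivity to the energy calibration.

Finally we restore the region above 11.5 GeV. Let $w_Z=\int dE\,e^{-Et_0}\max(-W_T,0)$. For $P\ge0$ on $[0,1]$, Eq. (2.5) gives

$$v\Big(C[P]+w_Z\max_{[0,1]}P\Big)\ge M[P]. \tag{2.10}$$

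By the argument leading to (2.8), this widens the interval by at most $g_Nw_Z/w_1$. The ratio $w_Z/w_1$ contains a factor of about $e^{-(9\,\mathrm{GeV})t_0}\simeq10^{-4}$. We have no proof of a bound on its prefactor, but even $w_Z=w_1$ would add only $g_N$ to the width.

The remaining uncertainties are those of the inputs. On the lattice they include the continuum and infinite-volume limits at fixed $t$, the isolation of the initial $B$, and the approach to the physical $b$ mass.

## 3. The $|V_{ub}|$ determination

The exclusive value of $|V_{ub}|$ comes mainly from $B\to\pi\ell\nu$. The inclusive one requires cuts against the charm background, which introduce shape functions and enhance weak annihilation. The frameworks compared in [1] differed by up to 10%, and the inclusive and exclusive values now lie within about two standard deviations [3].

The derivation of Section 2 uses no property of the final quark. It applies to $\bar B^0\to X_u\ell\bar\nu$, with $J^\mu=\bar u\gamma^\mu(1-\gamma_5)b$ and $v=|V_{ub}|^2$. For $k<2.3$ GeV we choose

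$$E_*=\sqrt{M_D^2+k^2}. \tag{3.1}$$

Apart from detector effects, no $b\to c$ event enters the $m_j$. The whole charm-contaminated region becomes part of the unmeasured one, of which only the sign is used. Equations (2.4)–(2.10) hold unchanged, with the vacuum term now starting at $2M_B$.

Fermi motion and weak annihilation are contained in $C(t)$. The result is a two-sided bound on $|V_{ub}|$ that uses only events with $M_X<M_D$ and needs no shape function.

The measured region is smaller here, so more times are required. By Table 1, six times give an interval for $|V_{ub}|$ narrower than about $0.2\%\times r$ at $k\le1$ GeV. Correlator errors are then magnified by factors of about 13 and 19 for the two momenta listed. A larger $\tau$ lowers these factors at the price of later times.

The modes $B\to\pi\ell\nu$ and $B\to D\ell\nu$ are purely longitudinal and can be included in the same way. With $e^\mu=(k,0,0,q^0)$, the function $e_\mu e_\nu W^{\mu\nu}$ is a sum of squares, like $W_T$, and equals $q^2W_L$ in the physical region. The weight $2-5z^2$ projects it out of (2.1). Its Laplace transform follows from the correlators of $W^{00}$, $W^{03}$ and $W^{33}$ by replacing $E$ with $-\partial_t$. All the inequalities apply to it, with $E_0$ lowered to the energy of the pseudoscalar meson.

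## 4. The best attainable accuracy

Lattice noise grows exponentially with time relative to the signal [13], so $N$ cannot be increased indefinitely. We now find the best accuracy for given noise, taking the measured spectrum as exact and $W_T\ge0$. Power laws governed by harmonic measure are known in analytic continuation [14]. The Bessel kernel used below has appeared in spectral reconstruction [15].

Let $\gamma>0$ be the growth rate of the relative noise, and set

$$u=E-E_0+\gamma,\qquad U=E_*-E_0+\gamma .$$

Let $Z$ be a known upper bound on $C(t_0)$, so that $d\rho=W_Te^{-Et_0}dE/Z$ has total weight at most one. Write $\rho=\lambda\hat\mu+\nu$, where:

- $\hat\mu$ is the measured shape on $[\gamma,U]$, normalized to one;
- $\nu\ge0$ is the unknown part on $[U,\infty)$;
- $\lambda=m_0/(Zv)$ is the quantity to be determined.

Suppose that

$$G(s)=\frac{e^{(E_0-\gamma)s}}{Z}\,C(t_0+s)=\int e^{-us}d\rho(u)$$

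is known for all $s\ge0$ with absolute error at most $\epsilon$. Let $\delta(\epsilon)$ be the smallest error on $\lambda$ that any method can guarantee.

Choose $u_1<U$ with $p=\hat\mu([\gamma,u_1])>0$, and define

$$\alpha=\frac2\pi\arccos\frac\gamma U,\qquad \alpha_1=\frac2\pi\arccos\frac{u_1}U,\qquad \Lambda=\ln\frac1\epsilon,\qquad A=\frac{\gamma+U}{2\sqrt{\gamma U}} .$$

Then, for $\Lambda\ge\max(\pi/2,A/4)$,

$$\frac{\epsilon^{\alpha}}{8\Lambda}\ \le\ \delta(\epsilon)\ \le\ \frac{4\Lambda}{\pi p\,\sinh(\alpha_1\Lambda)} . \tag{4.1}$$

The spectrum starts at $E_0$, so $u_1$ may be taken arbitrarily close to $\gamma$. Consequently

$$\lim_{\epsilon\to0}\frac{\ln\delta(\epsilon)}{\ln\epsilon}=\frac2\pi\arccos\frac{\gamma}{\gamma+E_*-E_0}. \tag{4.2}$$

For the upper bound in (4.1), put $\kappa=2\Lambda/\pi\ge1$ and use the time window

$$f(s)=\frac U\pi\sinh(\pi\kappa)\,K_{i\kappa}(Us).$$

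Its Laplace transform is [16, 6.611.3]

$$F(u)=\frac{\sinh\kappa\theta}{\sin\theta}\quad(u=U\cos\theta),\qquad F(u)=\frac{\sin\kappa\xi}{\sinh\xi}\quad(u=U\cosh\xi).$$

Thus $F>0$ on the measured region, $F\ge\sinh(\alpha_1\Lambda)$ for $u\le u_1$, and $|F|\le\kappa$ on the unmeasured region.

To control the noise we use the integrals [16, 6.576.4]

$$\int_0^\infty K_{i\kappa}^2\,dy=\frac{\pi^2}{4\cosh\pi\kappa},\qquad\int_0^\infty y^2K_{i\kappa}^2\,dy=\frac{\pi^2(1+4\kappa^2)}{32\cosh\pi\kappa}.$$

Carlson's inequality, $(\int_0^\infty|h|)^4\le\pi^2\int_0^\infty h^2\int_0^\infty y^2h^2$ [17], then gives

$$\int_0^\infty|f|\,ds\le0.38\,(1+4\kappa^2)^{1/4}e^{\pi\kappa/2}\le\frac\kappa\epsilon .$$

Now $\int fG\,ds=\lambda\int F\,d\hat\mu+\int F\,d\nu$. We estimate $\lambda$ by integrating the data against $f$ and dividing by $\int F\,d\hat\mu\ge p\sinh(\alpha_1\Lambda)$. The unmeasured region and the noise each contribute at most $\kappa$ to the numerator. This proves the upper bound.

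For the lower bound we construct two spectra that the data cannot distinguish. Keep the same $\kappa$. The function $\theta(u)=\arccos(u/U)$ is analytic in the half-plane $\mathrm{Re}\,u>0$ cut along $[U,\infty)$. Its real part is non-negative and equals $\pi/2$ on the imaginary axis. On the two sides of the cut, $\theta=\mp i\xi$.

For $\gamma\le u_0<U$ and $s\ge0$, apply Cauchy's formula at $u_0$ to $e^{-\kappa\theta(u)}e^{-us}/(u+U)$. The arc at infinity does not contribute, and

$$e^{-u_0s}=\int_U^\infty e^{-us}d\sigma_{u_0}(u)+R,\qquad d\sigma_{u_0}=\frac{e^{\kappa\theta(u_0)}(u_0+U)\sin\kappa\xi}{\pi(u+U)(u-u_0)}\,du .$$

The remainder $R$ comes from the imaginary axis. We have $e^{\kappa\theta(u_0)}\le\epsilon^{-\alpha}$, and by Cauchy–Schwarz

$$\int_{-\infty}^{\infty}\frac{dy}{|iy+U|\,|iy-u_0|}\le\frac\pi{\sqrt{u_0U}}.$$

Hence $|R|\le A\epsilon^{1-\alpha}$. Using $u-u_0\ge u-U$ and $|\sin\kappa\xi|\le\kappa\xi$, the total variation satisfies

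$$\|\sigma_{u_0}\|\le\epsilon^{-\alpha}\,\frac{2\kappa}\pi\int_0^\infty\frac{\xi\,d\xi}{\sinh\xi}=\Lambda\,\epsilon^{-\alpha}.$$

For $u_0=U$ a unit mass at $U$ obeys the same bounds.

Averaging over $\hat\mu$ gives a signed measure $\sigma=\sigma_+-\sigma_-$ on $[U,\infty)$ with $\|\sigma\|\le\Lambda\epsilon^{-\alpha}$. Its Laplace transform differs from that of $\hat\mu$ by at most $A\epsilon^{1-\alpha}$. With $\eta=\epsilon^\alpha/(4\Lambda)$, set

$$\rho_1=(\tfrac12+\eta)\hat\mu+\eta\,\sigma_-,\qquad\rho_2=\tfrac12\hat\mu+\eta\,\sigma_+ .$$

Both are positive, have weight at most one, and have the measured shape. Their correlators differ by at most $A\epsilon/(4\Lambda)\le\epsilon$, while their values of $\lambda$ differ by $\eta$. Any method errs by at least $\eta/2$ on one of them. This completes the proof of (4.1).

As an illustration, take $b\to c$ at $k=1$ GeV and $\gamma=0.7$ GeV. This is roughly the $D^*$ energy minus half the $\eta_c\pi$ threshold, as the argument of [13] suggests. If only the first 0.5 GeV of the spectrum is measured, the exponent (4.2) is 0.60. With the full range $E_*-E_0\simeq2.0$ GeV it rises to 0.83. The error on $|V_{cb}|$ then falls almost in proportion to the lattice noise, and no method using these inputs has a better exponent.
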